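\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\htop}{h_{\mathit{top}}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\lch}{\lambda_{\mathit{ch}}}

\begin{document}

\title{Smooth entropy minimisers and the range of entropies\\ relative to homoclinic and heteroclinic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins showed that the Nielsen entropy of a well-formed trellis is the infimum of the topological entropies in its isotopy class. He also showed that this can fail for other trellises, and that the infimum need not be attained. We determine the infimum without assuming that the trellis is well-formed or irreducible. We prove that it is always attained by a $C^\infty$ diffeomorphism with the same stable and unstable curves, provided the periodic points are allowed to be neutral. Every larger number is the entropy of a $C^\infty$ diffeomorphism in the original class.
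\end{abstract}

\section{Introduction}

Thurston's classification provides every mapping class of a compact surface with a representative of least topological entropy \cite{Thu88,FLP79}. The entropy can be read from a train track \cite{BH95,FM93}, and the representative may be taken smooth \cite{GK82}.

A corresponding theory for homoclinic and heteroclinic orbits was developed by Collins \cite{Col99,Col04,Col05}, who encodes the orbits in a \emph{trellis}, a finite union of stable and unstable arcs. The main theorem of \cite{Col05} states that for a \emph{well-formed} trellis, the Nielsen entropy is the infimum of the entropies in the isotopy class relative to the trellis. The infimum is attained if some representative creates no removable intersections under iteration, and for irreducible trellises this condition is also necessary. Irreducibility is a standing assumption in the construction of the approximating maps as well. The same paper shows that the conclusion can fail without well-formedness, by means of a trellis with Nielsen entropy $0$ and topological entropy $\log 2$.

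Homoclinic orbits have also been studied through end-periodic maps and Handel--Miller theory \cite{Han99,Men14,CCF21}, and minimality results for atoroidal end-periodic maps are proved in \cite{LMT23,Buc24}. These works concern isotopy classes on surfaces of infinite type, and do not prescribe a trellis.

In this paper we compute the infimum for trellises which may be both ill-formed and reducible. It equals $\log\lambda$ for a combinatorial growth rate $\lambda$, which is a weak Perron number. We then show that hyperbolicity of the periodic points of the trellis is the only obstruction to attaining it. There is always a $C^\infty$ diffeomorphism of entropy exactly $\log\lambda$ for which the given curves are still asymptotic to the given periodic points, these points now having multipliers $\pm1$. A minimising \emph{homeomorphism} was proposed in \cite[Section~5]{Col99}, and is mentioned without proof in the introduction of \cite{Col05}. Our minimiser is a $C^\infty$ limit of maps in the original class, and the entropies in that class fill the whole half-line above $\log\lambda$.

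The number $\lambda$ is defined using Collins' minimal iterates of curves, which also underlie the homotopic lobe dynamics of \cite{MD06}. The new step in the definition is to mark the images of the endpoints of the stable arcs first. To build the minimiser we open up the unstable curves by a derived-from-Anosov modification, as is done in \cite{Men14}. We then pull back the stable curves until they cut out a handle decomposition, and fit the map to it in the manner of Shub and Sullivan \cite{SS75}. Finally we close up the opening by a local surgery which creates no recurrence apart from periodic points. The proofs do not use the results of \cite{Col05}.

We also give a finite condition under which the minimiser can be given hyperbolic saddles. We do not obtain a necessary and sufficient condition for this in general, and we do not claim that our models are uniformly hyperbolic.

\section{Trellises, chords and entropy}

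Throughout, $M$ is a compact connected orientable surface, possibly with boundary. Isotopies need not fix $\partial M$.

\subsection{Trellises}

\begin{definition}[Trellis]
Let $P$ be a finite invariant set of hyperbolic saddles of a diffeomorphism $f$ of $M$. A \emph{trellis} for $f$ is a pair $T=(U,S)$ of nonempty finite unions of disjoint compact arcs, with $U\subset W^u(P)$ and $S\subset W^s(P)$, such that $f^{-1}(U)\subset U$ and $f(S)\subset S$. The points of $U\cap S$ are \emph{vertices}.
\end{definition}

We make the following standing conventions. As in the theory of graph representatives in \cite{Col05}, the trellis is \emph{transverse} and \emph{proper}; the latter means that $\partial S\subset U$ and $\partial U\cap S=\emptyset$. We have $P\subset U\setminus\partial U$, as can be arranged by adding short local unstable arcs. Finally there are \emph{no idle arcs}, meaning that every component of $U$ meets $S\cup f^{-1}(U)$. An idle arc would contain no point of $P$ and no point of the orbit of a vertex.

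The trellis is \emph{well-formed} if every component of $U\cup f(S)$ meets $P$. This excludes idle arcs, but is much stronger, and we do not assume it. We take $f$ and $T$ to be $C^\infty$. The $C^1$ case reduces to this one by a change of coordinates straightening $T$, followed by a small isotopy.

\begin{definition}[Isotopy classes]
An isotopy is \emph{relative to $T$} if $T$ is a trellis for each of its members. The \emph{trellis mapping class} $([f];T)$ consists of the $C^1$ diffeomorphisms isotopic to $f$ relative to $T$, and $\htop[f;T]$ is the infimum of their entropies.

A \emph{weak trellis map} is a $C^1$ diffeomorphism $g$ with $g^{-1}(U)\subset U$ and $g(S)\subset S$. A \emph{weak isotopy} is an isotopy through homeomorphisms satisfying these two inclusions.
\end{definition}

Let $g_t$ be a weak isotopy and $v$ a vertex. The set of $t$ with $g_t(v)\in U$ is closed. It is also open, since for such $t$ the point $v$ is interior to $g_t^{-1}(U)$ in $U$. So either $g_t(v)$ is a constant vertex, or it never lies in $U$.

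\begin{lemma}\label{lem:upgrade}
Let $f_t$, $0\le t\le1$, be a smooth weak isotopy which is constant on $P$. If $T$ is a trellis for $f_0$ and $f_1$, then they are isotopic relative to $T$.
\end{lemma}

\begin{proof}
Call the components of $S\setminus U$ and $U\setminus S$ \emph{pieces}, and call a piece \emph{periodic} if its closure meets $P$. The map $f_t$ sends stable pieces into stable pieces, and $f_t^{-1}$ does the same for unstable ones, in a pattern independent of $t$.

Choose a vector field tangent to $U$ and $S$ which equals $x\partial_x-y\partial_y$ near $P$, in coordinates where $U$ and $S$ lie in the $x$- and $y$-axes. Let it point towards $P$ on periodic stable pieces, point away from $P$ on periodic unstable pieces (free ends included), and vanish on the rest of $U\cup S$. Let $Z_s$ be its flow. If $T$ is a trellis for $g$, it is one for $Z_s\circ g$ for all $s\ge0$.

For large $s$, $T$ is a trellis for every $Z_s\circ f_t$. Indeed, the points of $P$ are then saddles. After a bounded number of steps, every stable piece is carried into a periodic piece, at a distance from its non-periodic vertex which is bounded below independently of $s$ and $t$. From there $Z_s$ takes it close to $P$, where the map contracts $S$. The same argument applies to $U$ in backward time. So we can pass from $f_0$ to $Z_s\circ f_0$, then to $Z_s\circ f_1$, and then to $f_1$.
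\end{proof}

\subsection{Chords and the growth rate}

For a weak trellis map $g$, put
\[ Y_g=M\setminus\bigl(U\cup g(\partial S)\bigr). \]
The components of $S\cap Y_g$ are \emph{walls}. The map $g$ sends $Y_g$ into itself and walls into walls. The lifted walls separate the universal cover of $Y_g$ into a tree of regions.

\begin{definition}[Chords]
A \emph{chord} is an ordered pair $c=(w,w')$ of distinct lifted walls which no third one separates. Let a lift of $g$ send $w$ into $w_0$ and $w'$ into $w_r$, and let $w_1,\dots,w_{r-1}$ be the lifted walls separating $w_0$ from $w_r$, in order. Put
\[ \sigma(c)=(w_0,w_1)(w_1,w_2)\cdots(w_{r-1},w_r). \]
This word is empty if $w_0=w_r$. We apply $\sigma$ to words letter by letter, without cancellation, and write $|\cdot|$ for the number of letters.
\end{definition}

\begin{definition}[Growth rate]
Let
\[ \lch=\sup_c\,\limsup_{n\to\infty}|\sigma^n(c)|^{1/n},\qquad
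\lambda_\pi=\sup_\gamma\,\limsup_{n\to\infty}\|g^n(\gamma)\|^{1/n}. \]
Here $\gamma$ runs over closed curves in $Y_g$, and $\|\cdot\|$ is the least word length in the corresponding conjugacy class of $\pi_1(Y_g)$. The \emph{growth rate} is $\lambda[g;T]=\max\{1,\lch,\lambda_\pi\}$.
\end{definition}

\begin{lemma}\label{lem:invariance}
The numbers $\lch$ and $\lambda_\pi$ are invariant under weak isotopy.
\end{lemma}

\begin{proof}
The finite set $g_t(\partial S)\setminus U$ moves continuously in $S\setminus U$ without collisions. After conjugating by an isotopy preserving $U$ and $S$, we may assume that it is constant. Then $g_t$ is a homotopy of self-maps of one surface, sending walls into walls. Its action on lifted walls and on conjugacy classes is therefore constant.
\end{proof}

The \emph{completion} $U_g$ is obtained from $U$ by adding, for each $v\in\partial S$ with $g(v)\notin U$, the image of a short arc of $U$ around $v$. The new arcs are disjoint from $U$, and each meets $S$ once, transversely. We have $g^{-1}(U_g)\subset U$. Removing $U_g$, or a regular neighbourhood of it, in place of $U\cup g(\partial S)$ changes neither the fundamental group nor the pattern of lifted walls.

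\subsection{Results on entropy}

We use the following known facts.

\begin{enumerate}
\item[(F1)] For a semiconjugacy between continuous maps of compact metric spaces, the entropy of the extension is at most that of the factor plus the supremum of the entropies of the fibres \cite{Bow71}. The last term vanishes if the fibres are finite, or are arcs of bounded length mapped injectively into one another. The entropy of a map of a compact manifold can be computed in a covering space, using separated subsets of compact sets.

\item[(F2)] The entropy of a continuous self-map of a compact manifold is at least the logarithm of the growth rate of any conjugacy class of the fundamental group \cite{Bow78}.

\item[(F3)] Let $\theta$ be a diffeomorphism of a compact orientable surface $C$. Let $\lambda_\theta$ be the largest dilatation, per iterate, of its pseudo-Anosov pieces, or $1$ if there are none. If $\lambda_\theta>1$, it is the growth rate of a conjugacy class of $\pi_1(C)$ \cite[Expos\'e~10]{FLP79}. The isotopy class contains a $C^\infty$ diffeomorphism of entropy $\log\lambda_\theta$ which is a product near $\partial C$ \cite{Thu88,BH95,GK82}. (One can straighten the efficient fibred surface map of \cite{BH95} on each pseudo-Anosov piece, as in Lemma~\ref{lem:bands} below, and join the pieces across annuli by maps preserving a foliation by circles.)

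\item[(F4)] For $C^\infty$ diffeomorphisms $g$ of a closed surface, with the $C^\infty$ topology, $\htop(g)$ is continuous in $g$, and $h_\mu(g)$ is upper semicontinuous in the pair $(g,\mu)$ \cite{New89,Kat80,Yom87}.
\end{enumerate}

\section{Wall systems and bands}\label{sec:bands}

In this section we replace $U$ by its completion $U_f$. The result is again a proper transverse trellis for $f$, and it has two further properties.
\begin{enumerate}
\item[(C1)] Every component of $f(S)$ meets $U$.
\item[(C2)] For every component $U'$ of $U$, the arc $f(U')$ meets $f(S)\cup U$.
\end{enumerate}
The first is the purpose of the completion, and the second says that there are no idle arcs. If $f(U')$ meets a component of $U$, it contains that component. So by induction (C2) implies that $f^k(U')$ meets $S\cup U$ for all $k\ge1$.

We shall modify $f$ by smooth weak isotopies which are constant on $P$, keeping the name $f$. These preserve (C1) and (C2), and they are also weak isotopies for the original trellis.

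\subsection{Opening the unstable curves}

Fix a smooth odd function $\beta$ with $|\beta|\le1/10$ and $\beta'(0)>0$, which is positive on $(0,1)$ and negative on $(1,\infty)$. Let $\xi_t$ be the flow of
\[ \xi=(\log2)\,x\,\partial_x+\beta(y)\,\partial_y . \]

\begin{lemma}\label{lem:normal}
After a smooth weak isotopy, the following hold.
\begin{enumerate}
\item There is a transverse coordinate $x$ along $S$ with $|x\circ f|=2|x|$ near $S$.
\item Each $p\in P$ has a chart $(x,y)$, extending this coordinate, in which $U$ is the $x$-axis and $S$ lies in the $y$-axis. Each open half of the $y$-axis is contained in $S$ or disjoint from it. For $|y|\le2$ and small $|x|$ we have $f=\iota\circ\xi_1$, where $\iota(x,y)=(\pm x,\pm y)$ maps the chart at $p$ to the chart at $f(p)$.
\item Backward orbits in $U$ tend to $P$, and forward orbits in $S$ enter the sets $\{x=0,\ |y|\le2\}$.
\item $U$ has a neighbourhood $N$, with one closed disc around each component, such that $f^{-1}(N)\subset\inte N$ and $\bigcap_{n\ge0}f^{-n}(N)=P$. It meets $S$ in one short arc at each vertex, with $\partial N$ transverse to $S$. Near the $y$-axis of each chart it is given by $|y|\le1/2$.
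\end{enumerate}
\end{lemma}

\begin{proof}
By uniqueness of tubular neighbourhoods, we can make $f$ linear transversely to $S$, with factor $2$, and equal to $\iota(2x,y/2)$ near $P$. Since $U$ is transverse to $S$, this can be done by a weak isotopy, keeping $T$ a trellis. Rescale $y$ so that the linear form holds for $|y|\le8$. Now compose with a diffeomorphism supported near $P$ which changes only $y$, chosen so that (2) holds and $|y|$ still decreases on the $y$-axis for $|y|>2$. This gives (1)--(3).

The points of $P$ are now sources, with $U$ in their basin. For $N$ take a thin box $\{|x|\le\delta_0,\ |y|\le1/2\}$ at each of them, together with a tube around $U$ whose radius decreases sufficiently fast along the unstable branches.
\end{proof}

Put $\Sigma=M\setminus\inte N$ and $W=S\cap\Sigma$. Then $W$ consists of one arc from each wall, with ends on $\partial N$, and we call these arcs walls too. We have $f(\Sigma)\subset M\setminus N$ and $f(W)\subset W$.

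An \emph{adjustment} replaces $f$ by $\psi\circ f$, where $\psi$ is the end of an isotopy supported in a compact subset of $M\setminus(N\cup f(S))$. It is a weak isotopy, and it does not change $f$ near $S\cup f^{-1}(N)$.

\subsection{Tight wall systems}

A \emph{crosscut} is a properly embedded arc in $\Sigma\setminus W$ with ends on $\partial N$. It is \emph{essential} unless it cuts off a disc disjoint from $W$. Two crosscuts are \emph{parallel} if they are equal, or if together with two arcs of $\partial N$ they bound a rectangle disjoint from $W$.

A \emph{free bigon} on a wall or crosscut $a$ is a closed disc in $\Sigma\setminus f(S)$ bounded by an arc of $a$ and an arc of $f(\partial N)$. By (C2),
\begin{equation}\label{eq:noisland}
\text{no component of $f(N)$ is contained in $\Sigma\setminus f(S)$.}
\end{equation}

\begin{lemma}\label{lem:system}
After an adjustment, there are disjoint, essential, pairwise non-parallel crosscuts $a_1,\dots,a_m$, with $m\ge0$, such that $\Gamma=W\cup a_1\cup\dots\cup a_m$ satisfies the following.
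\begin{enumerate}
\item $f(a_j)\subset W\cup a_1\cup\dots\cup a_{j-1}$.
\item $f(\partial N)$ is transverse to $\Gamma$, and there is no free bigon on any arc of $\Gamma$.
\item Every component of $\Sigma\cap f^{-1}(\Gamma)$ is a wall or is parallel to some $a_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\Gamma=W$, and make $f(\partial N)$ transverse to it; this is already so along $f(S)$. By \eqref{eq:noisland}, the interior of an innermost free bigon is disjoint from $f(\partial N)$ and from $W$. Pushing across it is an adjustment which removes two intersection points. After finitely many pushes, (2) holds.

Suppose (1) and (2) hold. Each arc of $\Gamma$ is a component of $\Sigma\cap f^{-1}(\Gamma)$, and the other components are crosscuts. They are essential: if one cut off a disc $\Delta$ disjoint from $W$, then $f(\Delta)$ would be a free bigon.

If (3) fails, let $a$ be a component violating it. Make $f(\partial N)$ transverse to $a$ by an adjustment supported away from $\Gamma$. A free bigon on $a$ is disjoint from $\Gamma$, since an arc of $\Gamma$ entering it would cut off a free bigon. So we can remove all free bigons on $a$ by adjustments supported away from $\Gamma$. These leave $f^{-1}(\Gamma)$ unchanged and create no free bigon on $\Gamma$. Thus (1) and (2) hold for $\Gamma\cup a$.

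The number of disjoint, essential, non-parallel crosscuts is bounded in terms of the Euler characteristic and the number of walls. Hence the process stops.
\end{proof}

\begin{definition}[Transition matrix]
Let $A_{ij}$ be the number of components of $\Sigma\cap f^{-1}(a_j)$ parallel to $a_i$. We write $\rho(A)$ for the spectral radius of $A$, and put $\rho(A)=0$ if $m=0$.
\end{definition}

The next lemma shows that $A$ involves no cancellation. It is the one place where (C1) is needed.

\begin{lemma}\label{lem:efficient}
$\rho(A)\le\lch$.
\end{lemma}

\begin{proof}
For a chord $c$, let $I(c)$ be the row vector whose $i$th entry counts the lifts of $a_i$ separating the two walls of $c$. Extend $I$ additively to words. Let $d$ be the column vector whose $i$th entry counts the components of $\Sigma\cap f^{-1}(W)$ parallel to $a_i$.

Call $c$ \emph{simple} if it is represented by an embedded arc $\gamma$ which meets $W$ only at its ends. Choose $\gamma$ disjoint from $\partial\Sigma$, and in minimal position with the crosscuts of $f^{-1}(\Gamma)$. Then $\gamma$ forms no bigon with them, and crosses each one parallel to $a_i$ exactly $I_i(c)$ times.

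We claim that the interior of a lift of $f(\gamma)$ crosses each lifted arc of $\Gamma$ at most once. Otherwise two consecutive crossings lie on the same lifted arc. The part of $f(\gamma)$ between them, together with a subarc $\alpha$ of $\Gamma$, is then a null-homotopic simple closed curve. It bounds a disc $D\subset\Sigma$ with $D\cap\Gamma=\alpha$.

The corners of $D$ are not in $f(S)$, because the interior of $\gamma$ misses $S$. Since $D\cap S\subset\alpha$, the set $D\cap f(S)$ is a union of components of $f(S)$. By (C1) it is empty. Now $f(\partial N)$ has no arc in $D$, since such an arc would have both ends on $\alpha$ and would bound a free bigon. It has no closed component in $D$, by \eqref{eq:noisland}. So $D\subset f(\Sigma)$, and $f^{-1}(D)$ is a bigon between $\gamma$ and a crosscut of $f^{-1}(\Gamma)$. This contradiction proves the claim.

Consequently every lifted arc crossed by the interior of the lift of $f(\gamma)$ either separates the two walls containing its ends, or is one of these two walls. So $\sigma(c)$ consists of simple chords, represented by subarcs of $f(\gamma)$, and
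\[ I(\sigma(c))=I(c)A,\qquad |\sigma(c)|\ge I(c)\,d-2 . \]
Summing the inequality over the letters of $\sigma^n(c)$ gives
\begin{equation}\label{eq:count}
I(c)A^nd\le|\sigma^{n+1}(c)|+2|\sigma^n(c)| .
\end{equation}

By Lemma~\ref{lem:system}(1), every entry of $\sum_{k<m}A^kd$ is positive. Also, for each $j$ there is a simple chord with $I_j(c)>0$. To see this, cut $\Sigma$ along $W$ and consider the component containing $a_j$, which has at least one wall on its boundary. If $a_j$ does not separate it, or has walls on both sides, take an arc crossing $a_j$ once. Otherwise the side without walls is not a disc, and we take an arc which crosses $a_j$, runs essentially through that side, and returns.

Sum \eqref{eq:count} over these $m$ chords and over the exponents $n,\dots,n+m-1$. The left side is then at least the sum of the entries of $A^n$, which is at least $\rho(A)^n$. The lemma follows.
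\end{proof}

\subsection{Bands and cells}

Enclose the components of $\Sigma\cap f^{-1}(\Gamma)$ parallel to $a_j$ in a rectangle $B_j\cong[-1,1]^2$ with horizontal sides on $\partial N$. Choose coordinates so that these components are vertical segments, away from the vertical sides, and $a_j$ is the central one. The \emph{bands} $B_j$ can be taken disjoint from each other and from $W$. Let $B$ be their union.

\begin{lemma}\label{lem:bands}
After an adjustment, $\Sigma\cap f^{-1}(B_j)$ is a union of disjoint vertical strips, $A_{ij}$ of which lie in $B_i$, away from its vertical sides. On each strip, $f$ sends vertical segments into vertical segments and expands the horizontal coordinate affinely onto $[-1,1]$.

An invariant measure carried by a union of bands has entropy at most $\log\rho(A')$, where $A'$ is the corresponding submatrix of $A$.
\end{lemma}

\begin{proof}
By an adjustment supported near the $a_j$, make $f$ preserve vertical segments and horizontal distance near each component of $\Sigma\cap f^{-1}(a_j)$. Then compose with a horizontal stretch taking a thin strip around $a_j$ affinely onto $B_j$. We cut off this stretch just outside $B_j$, and between $f(\Sigma)$ and $\partial N$. This gives the first statement. Neither step changes $f^{-1}(W)$.

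The points whose forward orbits stay in the given bands form a union of vertical segments, indexed by the one-sided edge shift of $A'$. The second statement follows from (F1).
\end{proof}

Let $E$ be the set of points of $\Sigma$ near $W$ with $|x|\le\delta$, where $\delta$ is small. It consists of one thin rectangle around each wall. The \emph{cells} are the closures of the components of $\Sigma\setminus(B\cup E)$, and $\mathcal C$ denotes their union.

Since $\Sigma\cap f^{-1}(W)$ consists of $W$ and crosscuts inside the bands, Lemmas~\ref{lem:normal}(1) and~\ref{lem:bands} give
\begin{equation}\label{eq:filtration}
f(\mathcal C)\subset\inte\mathcal C,\qquad f(E)\subset E\cup\mathcal C,
\end{equation}
where the interior is taken in $M$. In particular, each cell is mapped into a cell.

\begin{lemma}\label{lem:cells}
Let $C$ be a cell of period $k$. Then $f^k|_C$ is isotopic, through embeddings of $C$ in itself, to a diffeomorphism $\theta$. The number $\lambda_C=\lambda_\theta^{1/k}$ satisfies $\lambda_C\le\max\{1,\lambda_\pi\}$.

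After an adjustment supported in $\inte\mathcal C$, we have $\htop(f|_{\mathcal C})\le\log\max_C\lambda_C$, and $f$ is a product near $\partial M$.
\end{lemma}

\begin{proof}
Suppose a component of $C\setminus f^k(C)$ has a disc $D$ as its closure. Then $f^{-k}(D)$ is the closure of a component of $M\setminus C$. Every boundary circle of $C$ outside $\partial M$ contains an arc of $\partial N$, so $f^{-k}(D)$ contains a component $U'$ of $U$. But then $f^k(U')\subset C$ misses $S\cup U$, contrary to (C2).

The complementary components have total Euler characteristic zero, so they are all annuli. Each boundary circle of $C$ outside $\partial M$ lies in one of them, whose other boundary circle lies on $f^k(C)$. Counting circles shows that there are no other annuli. Thus the complement of $f^k(C)$ is a collar, which gives $\theta$.

The cell $C$ is obtained by cutting $\Sigma$ along arcs, so $\pi_1(C)$ is a free factor of $\pi_1(\Sigma)$. The bound on $\lambda_C$ now follows from (F3).

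Place the model of (F3) on the complement of a collar of $\partial C\setminus\partial M$. Extend it to an embedding of $C$ which pushes the collar inwards, circle by circle. By isotopy extension, this embedding equals $\psi\circ f^k$ for some $\psi$ isotopic to the identity with support in $\inte C$. Replace $f$ by $\psi\circ f$, and do this for one cell in each cycle. Non-periodic cells carry no invariant measure, so the entropy bound follows. Every component of $\partial M$ lies in a periodic cell, and transporting collars along each cycle makes $f$ a product there.
\end{proof}

\section{Entropy-minimising diffeomorphisms}

We can now state the results in full.

\begin{maintheorem}
Let $T=(U,S)$ be a proper transverse trellis for $f$ without idle arcs, not necessarily well-formed or irreducible. Let $\lambda=\lambda[f;T]$.
\begin{enumerate}
\item[(a)] Every weak trellis map which is weakly isotopic to $f$ has entropy at least $\log\lambda$. In particular, this holds for every member of $([f];T)$.
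\item[(b)] There is a $C^\infty$ weak trellis map $\phi$, weakly isotopic to $f$, with
\[ \htop(\phi)=\log\lambda . \]
It agrees with $f$ on $P$, and has multipliers $\pm1$ there. Every point of $S$ tends to $P$ under $\phi$, and every point of $U$ tends to $P$ under $\phi^{-1}$.
\item[(c)] The map $\phi$ is a $C^\infty$ limit of members of $([f];T)$, and every $h>\log\lambda$ is the entropy of a $C^\infty$ member of $([f];T)$. Hence
\[ \htop[f;T]=\log\lambda, \]
and the set of entropies in $([f];T)$ is $(\log\lambda,\infty)$ or $[\log\lambda,\infty)$.
\item[(d)] $\lambda=\max\{1,\rho(A),\max_C\lambda_C\}$, where $C$ runs over the periodic cells. In particular, $\lambda$ is a weak Perron number.
\end{enumerate}
\end{maintheorem}

For a well-formed trellis, comparison with \cite{Col05} shows that $\log\lambda$ is the Nielsen entropy. Both alternatives in (c) occur. The closed half-line occurs for the Smale horseshoe \cite{Col04}. The following example gives the open one, and shows that the points of $P$ cannot in general be hyperbolic in (b).

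\begin{example}
On the sphere, let $p$ be a fixed saddle with positive multipliers. Let $S$ be a stable arc from $p$ to a homoclinic point $q$, and let $U$ be an unstable arc with $U\cap S=\{p,q\}$. The point $f(q)$ divides $S$ into two walls, and each of the two regions is a disc bordering both of them. Every chord is therefore represented by a short path half-way round $f(q)$, and its image under $\sigma$ is empty. The fundamental group of $Y_f$ is cyclic, and $\lambda=1$.

So $\phi$ has zero entropy, although $q$ is still homoclinic to $p$ and the curves still cross transversely there. Every member of $([f];T)$ has positive entropy by Smale's homoclinic theorem, and the set of entropies is $(0,\infty)$.
\end{example}

\subsection{The lower bound}

\begin{proof}[Proof of (a)]
Let $g$ be such a map. By Lemma~\ref{lem:invariance}, we may compute $\lch$ and $\lambda_\pi$ using $g$. Cut $M$ along $U_g$ to obtain a compact surface $X$. Since $g^{-1}(U_g)\subset U_g$, the map $g$ induces a continuous map $G$ of $X$. The gluing map is at most two-to-one, so $\htop(G)=\htop(g)$ by (F1). By (F2), $\htop(g)\ge\log\lambda_\pi$.

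In $X$ the walls close up to disjoint compact arcs. As $g$ is a diffeomorphism and $U_g$ is transverse to $S$, the map $G$ takes the two sides of a wall, close to that wall, to opposite sides of the image wall.

Lift $G$ and a path metric to the universal cover. Choose $\Delta>0$ such that distinct lifted walls are more than $\Delta$ apart. Choose $0<\epsilon<\Delta$ so that $G$ maps the $\epsilon$-neighbourhood of each wall into the $\Delta$-neighbourhood of the image wall, keeping the two sides opposite.

The \emph{slab} of a chord is the closed subset of the cover lying between its two walls. Fix a chord $c_0$, and a path $\gamma$ in its slab joining its walls. A \emph{line} is a sequence $c_0,c_1,\dots,c_n$ in which $c_{j+1}$ is a letter of $\sigma(c_j)$. There are $|\sigma^n(c_0)|$ lines.

If a path joins the walls of $c_j$, its image meets all the walls occurring in $\sigma(c_j)$. So the image has a subpath which joins the walls of $c_{j+1}$ within its slab. For each line we can therefore choose $z\in\gamma$ with $G^j(z)$ in the slab of $c_j$ for $0\le j\le n$.

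Suppose the points $z,z'$ of two different lines $(c_j)$, $(c'_j)$ stay within $\epsilon$ of each other up to time $n$. Let $k$ be the first index with $c_k\ne c'_k$. These two letters of $\sigma(c_{k-1})$ are consecutive, since otherwise two distinct walls would separate their slabs. Say that $c_k$ ends and $c'_k$ begins at the wall $w_k$.

We claim that for $k\le j\le n$ there is a wall $w_j$ at which $c_j$ ends and $c'_j$ begins, with $G^j(z)$ and $G^j(z')$ on opposite closed sides of it. This holds for $j=k$. If it holds for some $j<n$, both points are within $\epsilon$ of $w_j$. Their images are then within $\Delta$ of the image wall $w_{j+1}$, on opposite sides. The slab of any letter of $\sigma(c_j)$ other than the last is separated from $w_{j+1}$ by another wall. So $c_{j+1}$ is the last letter of $\sigma(c_j)$, and likewise $c'_{j+1}$ is the first letter of $\sigma(c'_j)$. This proves the claim.

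Given $(c_j)$, the line $(c'_j)$ is thus determined by $k$ and by whether $c'_k$ precedes or follows $c_k$. Hence $\gamma$ contains an $(n+1,\epsilon)$-separated set with at least $|\sigma^n(c_0)|/(2n+1)$ points. By (F1), $\htop(g)\ge\log\lch$.
\end{proof}

\subsection{Existence of entropy minimisers}

The map constructed in Section~\ref{sec:bands} has sources at $P$, and its stable curves converge to the points $(0,\pm1)$ of the charts. We now draw these curves back into $P$. We do it so that no orbit can follow $S$ towards $P$ and then leave along $U$.

\begin{proof}[Proof of (b) and (d)]
Let $f$ be the map obtained at the end of Section~\ref{sec:bands}. Adjustments have not changed it near $S\cup P$. Fix $\eta>0$ much smaller than $\delta$. In each chart let $V$ be the part of the cone
\[ \{\,|x|<\eta|y|,\ |y|<3/2\,\} \]
lying along those halves of the $y$-axis which belong to $S$, and put
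\[ V_0=\{p\}\cup\bigl(\overline V\cap\{|y|\le1\}\bigr). \]
Choose a smooth function $\chi_1$ with values in $[0,1]$ which vanishes exactly on $V_0$, and equals $1$ outside the $\eta$-neighbourhood of $V_0$. Choose a smooth function $\chi_2$ with values in $[0,1/20]$ which is positive exactly on $V$. Put
\[ \xi'=\chi_1\,\xi-\chi_2\,y\,\partial_y . \]

Define $\phi=\iota\circ\xi'_1$ in the charts, and $\phi=f$ elsewhere. For small $\eta$, the map $\xi_{-1}\circ\xi'_1$ is supported in a compact subset of $\inte(N\cup E)$ on which $f=\iota\circ\xi_1$. So $\phi$ is a $C^\infty$ diffeomorphism. Both vector fields are tangent to the axes, so interpolating between them gives a smooth weak isotopy from $f$ to $\phi$. We use $V_0$ also for the union of these sets over all charts; it is preserved by $\iota$.

The field $\xi'$ and its derivative vanish at $p$, so the multipliers are $\pm1$. On the $x$-axis, $\xi'$ points away from $p$. On a half of the $y$-axis belonging to $S$ it points towards $p$: for $0<|y|\le1$ we have $\chi_1=0<\chi_2$, while for $|y|>1$ we have $\chi_1>0$ and $y\beta(y)<0$. With Lemma~\ref{lem:normal}(3), this gives the asserted behaviour of $U$ and $S$.

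To bound the entropy, we note three properties of $\xi'$.
\begin{enumerate}
\item[(i)] On $V_0$ it is vertical, does not increase $|y|$, and vanishes on the sloping sides. So $V_0$ is forward invariant, and its recurrent points are periodic.
\item[(ii)] On $\{|y|\le1\}\setminus V_0$ it is a positive multiple of $\xi$. So a trajectory can pass from $\{|y|\ge1/2\}$ into $\{|y|<1/2\}$ only inside $V_0$.
\item[(iii)] Along trajectories $|x|$ is non-decreasing. It is strictly increasing off $V_0$ and the $y$-axis.
\end{enumerate}
Together with \eqref{eq:filtration}, these show that the sets
\[ \mathcal C\ \subset\ \mathcal C\cup E\cup V_0\ \subset\ \Sigma\cup V_0\ \subset\ M \]
are forward invariant under $\phi$. An ergodic measure is therefore carried by $\mathcal C$ or by one of the three successive differences. We consider these in turn.

On $\mathcal C$ we have $\phi=f$, and Lemma~\ref{lem:cells} bounds the entropy by $\log\max_C\lambda_C$.

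Along an orbit which stays in $E\cup V_0$, the quantity $|x|$ is non-decreasing, by (iii) and Lemma~\ref{lem:normal}(1). If the orbit is recurrent, $|x|$ is constant, so the orbit lies in $S$ or in $V_0$. In either case it is periodic.

The next difference lies in $B$, where $\phi=f$. Lemma~\ref{lem:bands} bounds the entropy by $\log\rho(A)$.

Finally, consider an orbit which stays in $\inte N\setminus V_0$. Since $\bigcap f^{-n}(N)=P\subset V_0$, it contains a point at which $\phi\ne f$. By (i) and (ii), the backward orbit of that point stays in the charts, and $|x|+|y|$ strictly decreases along it. So this set carries no invariant measure.

Combining the variational principle with (a) and Lemmas~\ref{lem:efficient} and~\ref{lem:cells}, we obtain
\[ \log\lambda\le\htop(\phi)\le\log\max\{1,\rho(A),\max_C\lambda_C\}\le\log\lambda . \]
This proves (b) and the formula in (d). Each of the numbers in the maximum is a root of the spectral radius of a non-negative integer matrix, so $\lambda$ is a weak Perron number.
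\end{proof}

\subsection{The range of entropies}

All maps in the rest of the paper agree with $\phi$ near $\partial M$, where it is a product. They therefore extend smoothly to the double of $M$ with the same entropy, and (F4) applies to them.

\begin{proof}[Proof of (c)]
Let $Y_s$ be the flow of the vector field $x\partial_x-y\partial_y$, multiplied by a non-negative cut-off function which equals $1$ near $P$ and has small support in $\inte N$. Put
\[ g_s=Y_s\circ\phi . \]
For $s>0$, a point of $P$ of period $k$ has multipliers $\pm e^{ks}$ and $\pm e^{-ks}$. The flow moves points of $S$ towards $P$ and points of $U$ away from $P$, so these curves lie in the stable and unstable manifolds of $g_s$. Thus $T$ is a trellis for $g_s$, and $g_s\in([f];T)$ by Lemma~\ref{lem:upgrade}. Clearly $g_s\to\phi$ in $C^\infty$ as $s\to0$.

Let $Q$ be a small open quadrant of one of the charts, disjoint from $U\cup S$, and let $k$ be the period of its germ. Choose a small disc $D\subset Q$ such that $g_1^k(D)\subset Q$ and the intermediate iterates of $D$ miss $Q$. For any $r$, there is an isotopy $\psi_t$ from the identity, compactly supported in $Q$, such that $\psi_1\circ g_1^k$ has an $r$-fold horseshoe in $D$. All the maps $\psi_t\circ g_1$ belong to $([f];T)$, and $\htop(\psi_1\circ g_1)\ge(\log r)/k$.

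We have joined $\phi$ to maps of arbitrarily large entropy by paths which are continuous in the $C^\infty$ topology and lie in $([f];T)$ except at their initial point. By (F4) and the intermediate value theorem, every $h>\log\lambda$ is realised. The remaining assertions follow from (a).
\end{proof}

\subsection{Minimisers with hyperbolic saddles}

It is only necessary to give up hyperbolicity at those periodic orbits to which the dominant part of the dynamics can return.

For a periodic orbit $O\subset P$, let $K_O$ be the union of the components of $N$ around the unstable arcs of $O$ and the components of $E$ around its stable walls. Form a finite directed graph whose nodes are the sets $K_O$ and $B_j$, with an arrow from one node to another if the $\phi$-image of the first meets the second. Let $A_O$ be the submatrix of $A$ indexed by the bands lying on a closed walk through $K_O$, and put $\lambda_O=\max\{1,\rho(A_O)\}$.

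\begin{theorem}[Hyperbolic saddles at non-dominant orbits]
Let $P'$ be the union of the orbits $O$ with $\lambda_O<\lambda$. There is a map with all the properties in part (b) of the Main Theorem, except that the points of $P'$ are hyperbolic saddles. If $P'=P$, then $\htop[f;T]$ is attained by a $C^\infty$ member of $([f];T)$.
\end{theorem}

\begin{proof}
Define $g_s=Y_s\circ\phi$ as above, but with the support $\Omega$ of the flow in a small neighbourhood of $P'$. By (a), it suffices to show that $\htop(g_s)\le\log\lambda$ for small $s$. The flow preserves $\mathcal C$ and every node, so $g_s$ defines the same graph as $\phi$.

Let $\mu$ be an ergodic measure of $g_s$. If $\mu(\Omega)=0$, then $\mu$ is $\phi$-invariant and $h_\mu(g_s)=h_\mu(\phi)\le\log\lambda$. Otherwise almost every orbit returns infinitely often to $\Omega\cap K_O$ for some $O\subset P'$, and so never enters $\mathcal C$. Then $\mu$ is carried by the compact union $L_O$ of the nodes lying on closed walks through $K_O$.

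Any limit of such measures as $s\to0$ is a $\phi$-invariant measure on $L_O$. By \eqref{eq:filtration} and the proof of (b), its ergodic components are periodic or are carried by the bands in $L_O$. So its entropy is at most $\log\lambda_O<\log\lambda$. By the upper semicontinuity in (F4), all these measures have entropy less than $\log\lambda$ once $s$ is small. The last statement follows from Lemma~\ref{lem:upgrade}.
\end{proof}

If $\lambda_O=\lambda$ for some orbit $O$, a minimiser with hyperbolic saddles may or may not exist. For well-formed irreducible trellises this case is governed by the criterion of \cite{Col05}. We have not found a finite criterion which decides it for all trellises. By the Main Theorem, this is the only point left undetermined in the description of the set of entropies.

\end{document}
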